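\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Diamond$\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde O}
\newcommand{\G}{\mathcal{G}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Packing Ferrers Shapes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, B\'ona and Spencer proved that distinct Ferrers shapes of size $n$ can fill only a $\Theta(1/\log n)$ fraction of an $n\times p(n)$ rectangle. We show that this loss is special to the plane. For every $d\ge3$, all the $d$-dimensional Ferrers shapes of size $n$ can be packed in a box with density bounded away from $0$. The density is also bounded away from $1$, so Wilf's tiling question has a negative answer in each of these dimensions.
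\end{abstract}

\section{Introduction}

Let $\N=\{0,1,2,\ldots\}$ and order $\N^d$ coordinatewise. A $d$-dimensional {\em Ferrers shape}, or simply a {\em shape}, is a finite down-set $F\subset\N^d$. Its elements are its {\em cells}, and we identify $F$ with the union of the unit cubes $x+[0,1]^d$, $x\in F$. The number of shapes with $n$ cells is denoted by $p_d(n)$. For $d=2,3,4$ these shapes represent the ordinary, plane and solid partitions of $n$. In a {\em packing}, shapes are placed in a box with disjoint interiors. They may be rotated and reflected, as long as their edges are parallel to those of the box.

Wilf asked whether, for large $n$, the planar shapes of size $n$ tile an $n\times p_2(n)$ rectangle. Alon, B\'ona and Spencer \cite{ABS} showed that they do not, and that the largest fraction of the rectangle which distinct shapes can cover is $\Theta(1/\log n)$; see also \cite{ADGP}. The reason is that a typical shape has two arms which are longer than its body by a factor of order $\log n$.

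Typical plane partitions have three such arms \cite{Mut}. Moreover, Tiskin \cite{Tis} proved that the packing density of tripods, the shapes consisting of three bare arms of equal length, tends to $0$ as the arms grow. One might therefore expect the density to tend to $0$ in higher dimensions as well. Our main result shows that it does not.

\begin{theorem}\label{t1}
For every $d\ge3$ there is a constant $c>0$ such that the following holds for all large $n$. In any box of volume $np_d(n)$, a packing of distinct shapes of size $n$ covers at most a fraction $1-c$ of the volume. If all sides of the box are at least $n$, then some such packing covers at least a fraction $c$. Moreover, all $p_d(n)$ shapes can be packed, by translations alone, in any box with sides at least $n$ and volume at least $np_d(n)/c$.
\end{theorem}

Thus the smallest box that holds all the shapes has volume $\Theta(np_d(n))$ for $d\ge3$, and no box can be tiled by them. We do not determine the limiting density, and our constant in the upper bound is ineffective.

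The proof depends on showing that the arms of a typical shape become thin very quickly. For $d=3$ much is known about typical shapes from exact formulas \cite{CK,OR}, but for $d\ge4$ no analogue of the Hardy--Ramanujan formula is available. A limit shape theorem would not be enough either. A wall of thickness one has negligible volume and can still obstruct a packing, so we have to control every cell. This is done in Section 2, where the main new ingredient is the exchange argument of Lemma \ref{slab}. Theorem \ref{t1} is deduced in Section 3.

Throughout, $d$ is fixed, $m=d-1$, $p=p_d$, and constants may depend on $d$. We write $e_i$ for the unit vectors and $\one$ for the all-ones vector. The letter $\ell$ denotes a large parameter, equal to $n^{1/d}$ whenever $n$ is present. A quantity is {\em negligible} if it is $O(\ell^{-A})$ for every $A$, and $\tO$ hides powers of $\log\ell$.

\section{Geometric properties of typical shapes}

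The corner of a shape at the origin is its {\em apex}. The aim of this section is the following lemma.

\begin{lemma}\label{geom}
Let $d\ge2$ and $\ell=n^{1/d}$. There are constants $C\ge1$ and $\epsilon>0$ such that all but a negligible fraction of the shapes $F$ of size $n$ satisfy I and II.
\begin{itemize}
\item[I.] All coordinates of all cells of $F$ are smaller than $\ell\log^4\ell$.
\item[II.] If $i\ne j$ and $t$ is an integer with $1\le t\le\epsilon\log\ell$, then no cell $x$ of $F$ has $x_i\ge Ct\ell$ and $x_j\ge Ce^{-t}\ell$.
\end{itemize}
In addition, every sequence of sizes $n\to\infty$ has a subsequence along which III holds.
\begin{itemize}
\item[III.] There is an open down-set $\Omega$ of $(0,\infty)^d$ such that all but $o(p(n))$ shapes satisfy $\vol(\ell^{-1}F\,\triangle\,\Omega)=o(1)$. The set $\Omega$ is unbounded and invariant under permutations of the coordinates, and $(0,\infty)^d\setminus\Omega$ is convex. If one coordinate of a point of $\Omega$ tends to infinity, then all the others tend to $0$.
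\end{itemize}
\end{lemma}

We use two known results. The first is the estimate $\log p(n)=O(n^{1-1/d})$ of Bhatia, Prasad and Arora \cite{BPA}. The second is that nonnegative functions $\alpha_1,\ldots,\alpha_4$ on $\Z^k$ satisfy
\[\Big(\sum\alpha_1\Big)\Big(\sum\alpha_2\Big)\le\Big(\sum\alpha_3\Big)\Big(\sum\alpha_4\Big)\]
under either of the following hypotheses:
\begin{align}
\alpha_1(x)\alpha_2(y)&\le\alpha_3(x\wedge y)\,\alpha_4(x\vee y)&&\text{for all }x,y,\label{AD}\\
\alpha_1(x)\alpha_2(y)&\le\alpha_3\big(\lfloor\tfrac{x+y}2\rfloor\big)\,\alpha_4\big(\lceil\tfrac{x+y}2\rceil\big)&&\text{for all }x,y.\label{KL}
\end{align}
All operations are coordinatewise. Case (\ref{AD}) is the four functions theorem of Ahlswede and Daykin \cite{AD}. Case (\ref{KL}) is due to Klartag and Lehec \cite{KL}; see \cite[Theorem 1.2]{HKS} for general $k$. By exhausting $\N^d$ with cubes, case (\ref{AD}) applies to functions of shapes, with the operations $\cap$ and $\cup$.

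\subsection{Shapes of random size}

For $\tau>0$ let $\mu_\tau$ be the probability measure on all shapes given by $\mu_\tau(F)=e^{-|F|/\tau}/Z_\tau$. The bound on $p(n)$ gives $\log Z_\ell=O(\ell^{m})$. Under $\mu_\ell$ we have $\E e^{|F|/2\ell}\le Z_{2\ell}$, and hence $\E|F|=O(\ell^d)$.

\begin{lemma}\label{comp}
Let $K\subset\N^d$ be a down-set, possibly infinite, and let $k\ge0$.
\begin{itemize}
\item[(a)] If $\tau<\tau'$, then $\mu_\tau(|F\setminus K|\ge k)\,\mu_{\tau'}(F\subset K)\le e^{-k(1/\tau-1/\tau')}$.
\item[(b)] $\#\{F:|F|=n,\ |F\setminus K|\ge k\}\cdot\mu_\tau(F\subset K)\le\sum_{k\le i\le n}e^{i/\tau}p(n-i)$.
\item[(c)] For every cell $x$, the probability $\mu_\tau(x\in F\mid F\subset K)$ is nondecreasing in $K$.
\item[(d)] The $\mu_\ell$-probability that some cell has a coordinate at least $\ell\log^3\ell$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $|F\setminus K|\ge k$ and $G\subset K$. Then $i=|F\setminus G|\ge k$, $|F\cap G|=|F|-i$ and $|F\cup G|=|G|+i$. Hence
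\[e^{-|F|/\tau}e^{-|G|/\tau'}\le e^{-k(1/\tau-1/\tau')}e^{-|F\cap G|/\tau}e^{-|F\cup G|/\tau'},\]
and if $|F|=n$, then $e^{-|G|/\tau}=e^{(n-|F\cap G|)/\tau}e^{-|F\cup G|/\tau}$ with $|F\cap G|\le n-k$. So (a) and (b) follow from (\ref{AD}). So does (c), because $x\in F\subset K$ and $G\subset K'$, where $K\subset K'$, imply $F\cap G\subset K$ and $x\in F\cup G\subset K'$.

For (d), let $a_s$ be the number of cells with $x_1=s$, and let $b_s$ be the number with $x_1>s$. Given the cells with $x_1\le s$, the rest of $F$ is described by $a_s$ nonnegative column lengths, and it may be empty. The conditional expectation of $e^{b_s/2\ell}$ is therefore at most $(1-e^{-1/2\ell})^{-a_s}\le(3\ell)^{a_s}$. By Jensen's inequality, $\E b_s\le2\ell\log(3\ell)\,\E a_s$. Since $b_s\ge Da_{s+D}$, the quantity $\E a_s$ is at least halved every $D=\lceil4\ell\log(3\ell)\rceil$ steps. As $\E a_0=O(\ell^d)$, this proves (d).
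\end{proof}

\subsection{The body of a shape}

A shape is determined by its {\em height function} $f(z)=\#\{i:(z,i)\in F\}$, a nonincreasing function on $\N^m$. The next lemma is a quantitative form of the Wulff construction. The method is the familiar variational one; see \cite{CK,CKP,Shl}, and \cite{Lam,She} for higher dimensions. We give a proof because we need a power saving in the error term.

\begin{lemma}\label{wulff}
For every large $\ell$ there are an integer $N=\Theta(\ell\log^4\ell)$ and a convex nonincreasing function $\psi$ on $[0,\infty)^m$, with $0\le\psi=O(\log\ell)$, having the following properties. For all $j$ and all integers $1\le B\le\ell^{0.1}$,
\begin{equation}\label{psi}
m\log B-B|u|_1\le\psi(u)\le m\log\frac1{1-e^{-u_j/m}}+\tO(\ell^{-0.1}).
\end{equation}
Let $\G_\tau$ be the family of shapes whose height function is within $\ell^{0.91}$ of $\tau\psi(z/\tau)$ on $[0,N)^m$ and vanishes elsewhere. If $\tau=\Theta(\ell)$, then $\mu_\tau(\G_\tau)\ge\exp(-\ell^{m-0.09})$.
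\end{lemma}

\begin{proof}
Let $h,\delta,L,M,N$ be the largest powers of $2$ not exceeding $\ell^{0.1}$, $\ell^{0.3}$, $\ell^{0.4}$, $\ell^{0.9}$, $\ell\log^4\ell$, respectively. Put $S=N/M$ and $Q=\{0,\ldots,L-1\}^m$. For $s\in[0,S]^m$, say that a nonincreasing function $g:Q\to\Z$ has {\em slope} $s$ if $|g(z)+s\cdot z|\le\delta$ on $Q$. Write the number of these functions as $\exp(L^m\sigma(s))$. Then $\sigma$ is upper semicontinuous and $0\le\sigma\le\log(2\delta+1)$. Define
\[\psi(u)=\max_s\,\big(m\sigma(s)-s\cdot u\big),\qquad
\varphi(z)=\tau\psi(z/\tau)=\max_s\,\big(m\tau\sigma(s)-s\cdot z\big).\]
These functions are convex, nonincreasing and nonnegative, and $\psi=O(\log\ell)$.

Every integer-valued $g$ with $0\le g(z)+B|z|_1<B$ is nonincreasing and has slope $B\one$. So $\sigma(B\one)\ge\log B$, which gives the lower bound in (\ref{psi}). On a line in direction $j$, a function of slope $s$ is determined by its first value and by $L-1$ nonnegative decrements with sum at most $s_jL+2\delta$. For every $\xi>0$ this leaves at most $(2\delta+1)e^{\xi(s_jL+2\delta)}(1-e^{-\xi})^{-L}$ possibilities per line. Taking $\xi=u_j/m$ gives the upper bound in (\ref{psi}) for $u_j\le\log^2\ell$. For larger $u_j$ it follows by monotonicity.

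Let $V=L\N^m\cap[0,N)^m$, and let $\err$ stand for any quantity of absolute value $\tO(\ell^{m-0.1})$. For a function $\Phi$ put
\[\langle\Phi\rangle=\frac{L^m}\tau\sum_{v\in V}\Phi(v),\qquad
\Delta\Phi(v)=\Big(\frac{\Phi(v)-\Phi(v+Le_j)}L\Big)_{j\le m}.\]
If $\Phi:\N^m\to[0,N]$ is nonincreasing and is $\tO(\ell^{0.9})$ outside $[0,N)^m$, then
\begin{equation}\label{parts}
\frac1\tau\sum_{z\in[0,N)^m}\Phi(z)=\langle\Phi\rangle+\err,\qquad
\langle v\cdot\Delta\Phi\rangle=m\langle\Phi\rangle+\err.
\end{equation}
The first identity follows from monotonicity. The second follows by applying $\sum_{i<I}i(\Phi_i-\Phi_{i+1})=\sum_{i=1}^I(\Phi_i-\Phi_I)$ on each axis-parallel line of $V$.

\medskip\noindent{\em An upper bound for $Z_\tau$.}
By Lemma \ref{comp}(d), the shapes with all cells in $[0,N)^d$ contribute at least half of $Z_\tau$. Group them according to the function $P(z)=f(h\lfloor z/h\rfloor)$. There are at most $(N+1)^{(N/h)^m}=e^{\err}$ groups. Let $\mathcal F$ be the group of largest total weight. Its members satisfy $P(z+h\one)\le f(z)\le P(z)$, so
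\[\log Z_\tau\le\log|\mathcal F|-\langle P\rangle+\err.\]

For real functions $a,b$ on $Q$, let $T(a,b)$ be the number of nonincreasing $g:Q\to\Z$ with $a\le g\le b$. A rounded average of nonincreasing functions is nonincreasing, so (\ref{KL}) gives
\begin{equation}\label{mid}
T(a,b)\,T(a',b')\le T\Big(\frac{a+a'-1}2,\frac{b+b'+1}2\Big)^2.
\end{equation}
Let $w$ be the sum of two independent uniform elements of $\{0,\ldots,M-1\}^m$. The cubes $v+w+Q$, $v\in V$, cover all but $O(MN^{m-1})$ points of $[0,N)^m$. Thus
\[\log|\mathcal F|\le\sum_{v\in V}\E_w\log T\big(P(v+w+h\one+\cdot),\,P(v+w+\cdot)\big)+\err.\]
The expectation is an average of $2^k$ terms, where $k=O(\log\ell)$. Put $\bar P(z)=\E_wP(z+w)$. After $k$ rounds of (\ref{mid}), the term indexed by $v$ is at most
\[\log T\big(\bar P(v+h\one+\cdot)-k/2,\ \bar P(v+\cdot)+k/2\big).\]
In absolute value, the first differences of $\bar P$ are at most $N/M=S$, and its second differences are at most $2N/M^2$. So $\Delta\bar P(v)\in[0,S]^m$, and both arguments of $T$ differ from $\lfloor\bar P(v)\rfloor-\Delta\bar P(v)\cdot z$ by $O(hS+L^2N/M^2+k)=\tO(\ell^{0.2})$. This is less than $\delta$, so the term is at most $L^m\sigma(\Delta\bar P(v))$. The definition of $\varphi$, (\ref{parts}) and $\bar P\le P$ now give
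\begin{equation}\label{upper}
\log Z_\tau\le\tfrac1m\langle\varphi+v\cdot\Delta\bar P\rangle-\langle P\rangle+\err\le\tfrac1m\langle\varphi\rangle+\err.
\end{equation}

\noindent{\em A lower bound for the weight of $\G_\tau$.}
For $v\in L\N^m$ let $s(v)$ attain the maximum defining $\varphi(v)$. The function $D_v(z)=\varphi(v+z)-\varphi(v)+s(v)\cdot z$ is convex and nonnegative. For every positive multiple $t$ of $L$, it follows that
\begin{equation}\label{sub}
t\,s_j(v+te_j)\le\varphi(v)-\varphi(v+te_j)\le t\,s_j(v).
\end{equation}
Call $v\in V$ {\em bad} if $D_v>\delta$ somewhere on $Q$. By convexity, a bad $v$ has $D_v(mLe_j)>\delta$ for some $j$, and then $s_j(v)-s_j(v+mLe_j)>\delta/(mL)$ by (\ref{sub}). Along a line in direction $j$, the number $s_j$ is nonincreasing and lies in $[0,S]$. So this happens at most $m^2SL/\delta=\tO(\ell^{0.2})$ times among the $N/L$ points of the line. Hence the bad points form an $\tO(\ell^{-0.4})$ fraction of $V$.

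For bad $v$ let $g_v(z)=\lfloor\varphi(v+z)\rfloor$. For every other $v\in V$ let $g_v$ be $\lfloor\varphi(v)\rfloor$ plus an arbitrary function of slope $s(v)$. In both cases $|g_v(z)-\varphi(v+z)|\le3\delta$ on $Q$. Define
\[f(v+z)=g_v(z)+6\delta\,(mN-|v|_1)/L\qquad(v\in V,\ z\in Q),\]
and put $f=0$ outside $[0,N)^m$. The last term is at least $6\delta$, and it drops by at least $6\delta$ when we pass from a point to a larger point in another cube. So $f$ is nonnegative and nonincreasing. It is within $\tO(\ell^{0.9})$ of $\varphi$, so it defines a shape in $\G_\tau$. The logarithm of the total weight of these shapes is
\[L^m\sum_{v\in V}\sigma(s(v))-\langle\varphi\rangle+\err
=\tfrac1m\langle\varphi+v\cdot s(v)\rangle-\langle\varphi\rangle+\err
\ge\tfrac1m\langle\varphi\rangle+\err,\]
by (\ref{sub}) and (\ref{parts}). Comparing this with (\ref{upper}) completes the proof.
\end{proof}

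\subsection{Excluding thin walls}

Lemma \ref{wulff} cannot detect parts of small volume. To deal with them, we show that a shape confined to a thin slab extends hardly further than a random shape of one dimension less. Write $\mathbf e=e_1+e_2$, and let $\mu'_\tau$ be the analogue of $\mu_\tau$ in dimension $d-1$.

\begin{lemma}\label{slab}
Let $d\ge3$ and let $1\le r\le\ell$ be an integer. There is an integer $T=O(\sqrt{r\ell}\log^2\ell)$ such that, uniformly in $z\in\N^{d-1}$ and up to a negligible error,
\[\mu_\ell\big((z+T\mathbf e,0)\in F\ \big|\ F\subset\{x_d<r\}\big)\le\mu'_{2\ell}(z\in W).\]
\end{lemma}

\begin{proof}
Let $F$ have the conditional distribution on the left, with height function $f$ and layers $F_i=\{f>i\}$, $0\le i<r$. Let $W$ be independent of $F$, with distribution $\mu'_{2\ell}$. For an integer $t\ge0$ put
\[W_t=(W+t\mathbf e)\cup\{z:\min(z_1,z_2)<t\},\qquad U_t=F_0\setminus W_t.\]
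The set $W_t$ is a down-set. Partition $\N^{d-1}$ into half-lines $D$ of direction $\mathbf e$, called {\em diagonals}, and put $X_{i,D}=|F_i\cap D|-|W\cap D|$. Let $b_t$ be the number of pairs $(i,D)$ with $X_{i,D}=t$. We claim that
\begin{equation}\label{exch}
\E|U_t|\le2\ell\,\E b_t\qquad(t\ge1).
\end{equation}

To see this, move the set $U_t$ from $F$ to $W$. That is, define $f^*$ and $W^*$ by $f^*=f-1_{U_t}$ and $W^*_t=W_t\cup F_0$. The function $f^*=\max(f+1_{W_t}-1,0)$ is nonincreasing, so $(f^*,W^*)$ is again a possible pair. Its probability is $e^{|U_t|/2\ell}$ times that of $(f,W)$.

We now bound the number of preimages of a given pair $(f^*,W^*)$. This pair determines the function
\[H=f^*+1_{W^*_t}=f+1_{W_t},\]
so a preimage is determined by $W$. In each plane parallel to the first two axes, the boundary of $W_t$ is a lattice path that moves down and to the right. Far enough up it runs along the line $z_1=t$, since $W\subset W^*$. Each of its edges separates two cells with different values of $H$. Try to guess these paths by following edges across which $H$ changes, tossing a fair coin whenever both outgoing edges are of this kind.

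Suppose a coin is tossed at a vertex of the correct path. The function $1_{W_t}$ does not change across the wrong edge, so $f$ does, and the vertex lies on the boundary path of some $F_i$. The vertex of a boundary path on a diagonal is the lower left corner of the first missing cell of that diagonal. Hence $|F_i\cap D|=|W_t\cap D|$, that is, $X_{i,D}=t$, for the diagonal $D$ through our vertex. Different tosses occur on different diagonals, so we guess $W$ correctly with probability at least $2^{-b_t}$. Consequently $\sum2^{-b_t}\le1$, where the sum is over the preimages of $(f^*,W^*)$. Summing over all images gives
\[\E\big[e^{|U_t|/2\ell}\,2^{-b_t}\big]\le1,\]
and (\ref{exch}) follows from Jensen's inequality.

Put $v(t)=\sum_i\E|F_i\setminus W_t|=\E\sum_{i,D}(X_{i,D}-t)_+$. This function is nonincreasing, and $v(t)\le r\,\E|U_t|$. By (\ref{exch}), for $k=\lceil\sqrt{8r\ell}\rceil$ we have
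\[v(t)=\sum_{s>t}(s-t)\,\E b_s\ge\sum_{s=t+1}^{t+k}(s-t)\frac{v(s)}{2r\ell}\ge\frac{k^2}{4r\ell}\,v(t+k)\ge2v(t+k).\]
Also $v(0)\le\E|F|=O(\ell^d)$, by Lemma \ref{comp}(c). So $v(T)$ is negligible for $T=k\lceil\log^2\ell\rceil$, and $F_0\subset W_T$ except with negligible probability.
\end{proof}

Given $C$ and $\epsilon$, let $K_\ell$ be the set of all $x\in\N^d\cap[0,\ell\log^3\ell)^d$ that are not forbidden by condition II of Lemma \ref{geom}. It is a down-set.

\begin{lemma}\label{cont}
For every $d\ge2$ there are $C\ge1$ and $0<\epsilon<1/2$ such that $\mu_\ell(F\not\subset K_\ell)$ is negligible.
\end{lemma}

\begin{proof}
We use induction on $d$. Put $r=\lceil\ell^{1-1/(20d)}\rceil$ and $\epsilon=1/(50d)$. Let $1\le t\le\epsilon\log\ell$, so that $r$ and the number $T$ of Lemma \ref{slab} are at most $e^{-t}\ell$. We show, for $k=d-2,\ldots,1,0$ in turn and uniformly in $t$, that some cell
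\[y=(a,b,\underbrace{r,\ldots,r}_{k},0,\ldots,0),\qquad a=O(t\ell),\quad b=O(e^{-t}\ell),\]
belongs to $F$ with negligible probability. The case $k=0$ proves the lemma, by symmetry and Lemma \ref{comp}(d).

By Lemma \ref{wulff} and symmetry, there is a cell $x=(O(t\ell),\lceil e^{-t}\ell\rceil,0,\ldots,0)$ with $\mu_{2\ell}(x\notin F)\ge\exp(-\ell^{m-0.09})$. Let $K=\N^d\setminus(x+\N^d)$. If $x+r\one\in F$, then $|F\setminus K|\ge r^d\ge\ell^{d-0.05}$. By Lemma \ref{comp}(a) this has probability at most $\exp(\ell^{m-0.09}-\ell^{m-0.05}/2)$. This settles the case $k=d-2$, and with it the case $d=2$.

Suppose now that $y$ has been found for some $k\ge1$. Put $j=k+2$, $y'=y-re_j$ and $\mathcal O=y'+\N^d$. Condition on $F\setminus\mathcal O$ and on $y\notin F$. The shape $(F\cap\mathcal O)-y'$ then has distribution $\mu_\ell$ conditioned to lie in a certain down-set contained in $\{x_j<r\}$. By Lemma \ref{comp}(c), replacing this down-set by $\{x_j<r\}$ can only make a given cell more likely. The induction hypothesis in dimension $d-1$ gives $z_1=O(t\ell)$ and $z_2=O(e^{-t}\ell)$ for which $\mu'_{2\ell}(z_1e_1+z_2e_2\in W)$ is negligible. Apply Lemma \ref{slab}, with coordinate $j$ in the role of coordinate $d$. It shows that $y'+z_1e_1+z_2e_2+T\mathbf e$ belongs to $F$ with negligible probability. This is the required cell for $k-1$.
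\end{proof}

\subsection{Shapes of size exactly $n$}

To use Lemma \ref{comp}(b) we need to know that $p$ grows at the expected rate even over short intervals. We obtain this one scale at a time. As in \cite{ABS}, the growth comes from enlarging a shape in many ways that can nearly be recognized from the result.

\medskip\noindent{\bf Proof of Lemma \ref{geom}, I and II:}
Note that $p$ is nondecreasing. We prove, for $j=d,d-1,\ldots,1$, that there are constants $0<c_j\le1$ and $C_j$ such that for large $n$
\begin{equation}\label{growth}
p(n-k)\le p(n)\exp\big(C_j\ell^{j-1}-c_jk/\ell\big)\qquad(0\le k\le n).
\end{equation}
For $j=d$ this is trivial. Assume it holds for some $j$, and put $\tau=2\ell/c_j$. By Lemmas \ref{comp}(b) and \ref{cont}, the fraction of the shapes of size $n$ with $|F\setminus K_\tau|\ge k$ is at most
\begin{equation}\label{tail}
O(\ell)\exp\big(C_j\ell^{j-1}-c_jk/2\ell\big).
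\end{equation}

Suppose $j\ge2$. By (\ref{tail}), at least half of the shapes have $|F\setminus K_\tau|=O(\ell^j)$. No cell of $K_\tau$ has two coordinates that are at least $C\tau$. Hence there is an integer $u=\Theta(\ell)$ such that at least half of the shapes omit the cell $u(e_1+\cdots+e_j)$. Take such a shape $F$. Let $g(a,y)$, where $a\in\N$ and $y\in\N^{j-2}$, be the height function of its face $F\cap(\N^j\times\{0\}^{d-j})$. Replacing this face by any larger $j$-dimensional shape gives another shape.

Say that $g$ {\em drops} at $(a,y)$ if $g(a-1,y)>g(a,y)$. Let $Y=\{u,\ldots,2u-1\}^{j-2}$, which is a single point when $j=2$. For $y\in Y$ we have $g(u,y)\le u$, so there are at most $u$ drops $(a,y)$ with $a>u$. For each of the $2u$ integers $\theta\in[2du,2du+2u)$ and each $y\in\{0,\ldots,2u-1\}^{j-2}$, consider the window
\[I(\theta,y)=16(\theta-|y|_1)+\{0,\ldots,15\}.\]
For fixed $y$ these windows are disjoint and lie above $u$. Call $\theta$ {\em good} for $F$ if there are at most $|Y|$ drops $(a,y)$ with $y\in Y$ and $a\in I(\theta,y)$. At least $u$ values of $\theta$ are good.

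Choose a good $\theta$. Choose $\omega(y)\in I(\theta,y)$ arbitrarily for $y\in Y$, and let $\omega(y)=\min I(\theta,y)$ for the other $y\in\{0,\ldots,2u-1\}^{j-2}$. Then $W=\{(a,y):a<\omega(y)\}$ is a down-set with at most $k_0=16(d+1)(2u)^{j-1}$ elements. Replace $g$ by
\[g^*=g+1_W+(k_0-|W|)1_{\{0\}}.\]
This gives a shape of size $n+k_0$.

Given the new shape and $\theta$, each $(\omega(y),y)$ with $y\in Y$ is a drop of $g^*$ in its window. These windows contain at most $2|Y|$ drops of $g^*$ in total. By the inequality of the means there are at most $2^{|Y|}$ possibilities for $\omega$, and $\omega$ determines $F$. Therefore
\[2u\cdot2^{|Y|}p(n+k_0)\ge\tfrac12p(n)\cdot u\cdot16^{|Y|},\qquad\text{so}\qquad p(n+k_0)\ge2^{|Y|}p(n).\]
Here $k_0=O(\ell^{j-1})$ and $|Y|=\Theta(\ell^{j-2})$. Applying this repeatedly to sizes between $n/2$ and $n$ proves (\ref{growth}) for $j-1$ when $k\le n/2$. The remaining values of $k$ follow by monotonicity, after halving $c_{j-1}$.

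Finally, use (\ref{tail}) with $j=1$. All but a negligible fraction of the shapes have $|F\setminus K_\tau|<\ell\log^2\ell$, and these shapes satisfy I. A cell with $x_i\ge2Ct\tau$ and $x_{i'}\ge2Ce^{-t}\tau$, where $i\ne i'$, would give a rectangle of at least $\lfloor\ell\rfloor\lfloor\ell^{1/2}\rfloor$ cells in $F\setminus K_\tau$. So they satisfy II as well, with the constant $4C/c_1$.
\hfill$\Diamond$

\medskip\noindent{\bf Proof of Lemma \ref{geom}, III:}
Let $J$ be the integral of $\psi$ over $[0,\log^2\ell]^m$. By (\ref{psi}), $J$ lies between two positive constants. Also, for $\tau=\Theta(\ell)$, each member of $\G_\tau$ has size $J\tau^d+\tO(\ell^{d-0.09})$, and so does their union. Define $\tau$ by $J\tau^d=n-\ell^{d-0.08}$. The members of $\G_\tau$ then have sizes between $n-2\ell^{d-0.08}$ and $n$. Since $p$ is nondecreasing, Lemma \ref{wulff} gives
\[\mu_\tau(|F|=n)\ge\exp(-\ell^{m-0.07}).\]
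Let $\tau'=(1+1/\log\ell)\tau$ and let $K$ be the union of the members of $\G_{\tau'}$. By Lemmas \ref{comp}(a) and \ref{wulff},
\[\mu_\tau\big(|F\setminus K|\ge n/\log\ell\big)\le\exp(-\ell^m/\log^3\ell).\]
As $|K|=n+o(n)$, almost all shapes of size $n$ satisfy $|F\triangle K|=o(n)$.

By (\ref{psi}), the convex functions $\psi$ are locally uniformly bounded on $(0,\infty)^m$. Pass to a subsequence along which they converge locally uniformly to a convex function $\psi_\infty$, and $\tau/\ell\to a>0$. Put
\[\Omega=\{(u,y)\in(0,\infty)^d:y<a\psi_\infty(u/a)\}.\]
Its complement in $(0,\infty)^d$ is convex. By (\ref{psi}) and dominated convergence, $\vol(\ell^{-1}K\triangle\Omega)\to0$. The uniform distribution on shapes is symmetric, and two open down-sets that differ by a null set are equal, so $\Omega$ is symmetric. The lower bound in (\ref{psi}) shows that $y$ is unbounded on $\Omega$. The upper bound shows that $u\to0$ when $y\to\infty$.
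\hfill$\Diamond$

\section{The proof of the main theorem}

We begin with the upper bound. Let $\Omega$ be as in Lemma \ref{geom}, III. A {\em copy} of $\Omega$ is its image under a translation and reflections in coordinate hyperplanes. Each copy has an apex and lies in an open orthant, and its closure contains the $d$ half-axes of that orthant.

\begin{lemma}\label{notile}
Pairwise disjoint copies of $\Omega$ cannot cover almost every point of $\R^d$.
\end{lemma}

\begin{proof}
Suppose they do, and that $\Omega$ itself is one of them. As $\Omega$ contains a cube $(0,\gamma)^d$, only finitely many copies have their apexes in any bounded set. Call a boundary point of a copy {\em inner} if it lies in the open orthant of that copy. By convexity, through each inner boundary point of $\Omega$ there is a hyperplane $\nu\cdot y=1$, with $\nu\ge0$, such that
\begin{equation}\label{simplex}
\{y\in(0,\infty)^d:\nu\cdot y<1\}\subset\Omega.
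\end{equation}
Since $\Omega$ has finite volume, all $\nu_i$ are positive. In particular, the inner boundary is the graph of a continuous function that is strictly decreasing in each variable.

Choose $T$ so that no point of $\overline\Omega$ has $y_1\ge T/2$ and $y_j\ge\gamma/2$ for some $j\ne1$. Fix an inner boundary point $x^*$ of $\Omega$ with $x_1^*>T$. We claim that some ball $B$ around $x^*$ meets only finitely many copies. Otherwise, there are copies with apexes tending to infinity that contain points tending to $x^*$. By III, along a subsequence their half-axes in some direction $i$ converge locally to the whole line $x^*+\R e_i$. This line meets the open set $\Omega$, by (\ref{simplex}), contradicting disjointness.

The closures of the finitely many copies meeting $B$ cover $B$. Pick an inner boundary point $x\in B$ of $\Omega$, with $x_1>T$, that lies on none of the hyperplanes bounding their orthants. The points $x+\eta\one$, $\eta>0$, are outside $\overline\Omega$. So $x$ lies in the closure of another copy $G$, and it is an inner boundary point of $G$. By (\ref{simplex}), each of $\Omega$ and $G$ contains an open half-ball centered at $x$. These half-balls are disjoint, so the two hyperplanes coincide, and $G$ is oriented oppositely to $\Omega$ in every coordinate. Thus the orthant of $G$ is $\{y:y_i<b_i\text{ for all }i\}$, where $b_i>x_i$, and $G$ contains all points of the box $R=\prod_i(0,b_i)$ with $\nu\cdot y>1$.

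The set $\Omega\cap R$ has points arbitrarily close to $b_ie_i$, so $\nu_ib_i\le1$ for every $i$. The set $G\cap R$ has points arbitrarily close to $(0,b_2,\ldots,b_d)$, and these avoid $(0,\gamma)^d$. So $b_j\ge\gamma$ for some $j\ne1$. By (\ref{simplex}), the point $(b_1e_1+b_je_j)/2$ lies in $\overline\Omega$. This contradicts the choice of $T$.
\end{proof}

Suppose the upper bound in Theorem \ref{t1} fails. Then there are sizes $n\to\infty$ and packings of boxes of volume $np(n)$ whose densities tend to $1$. Pass to a subsequence as in III, rescale by $1/\ell$, and discard the $o(p(n))$ shapes that are not close to $\Omega$. Each remaining shape has volume $1$ and differs by volume $o(1)$ from the copy of $\Omega$ with the same apex and orientation. It contains a cube of fixed size at its apex, so the number of apexes in a unit ball is bounded. Since $\Omega$ is unbounded in every coordinate, all sides of the rescaled box tend to infinity.

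Let $B_k$ be the ball of radius $k$ around the origin. Choose $T_k$ so that
\[\vol(\Omega\setminus(0,T_k)^d)\le4^{-k}/\vol B_k.\]
The copies of $\Omega$, truncated at $T_k$, miss at most a fraction $4^{-k}/\vol B_k+o(1)$ of the box. For a uniform random point $w$ of the box, the expected volume they miss in $w+B_k$ is thus at most $4^{-k}+o(1)$. By Markov's inequality we can choose $w=w_n$ so that, for each fixed $k\ge1$ and all large $n$, they miss at most $2^{1-k}$. Move $w_n$ to the origin, and pass to a subsequence along which the apexes and orientations converge locally. The limiting copies are pairwise disjoint, and they miss a volume of at most $2^{1-k}$ in $B_k$ for every $k$. This contradicts Lemma \ref{notile} and proves the upper bound.

We turn to the construction. Let $K$ be the set of all cells allowed by conditions I and II of Lemma \ref{geom}. It is a down-set containing almost all shapes. We place translates of $K$ near the points of a cubic lattice. The displacements are read off from binary digits, as in the van der Corput sequence, so that two arms miss each other by a margin which is only polynomially small in the distance between their apexes.

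\begin{lemma}\label{pack}
Let $d\ge3$. There are $\Lambda=\Theta(\ell)$ and points $q(a)\in\Z^d$, $a\in\N^d$, with $|q(a)-\Lambda a|_\infty\le\Lambda/12$, such that the sets $K+q(a)$ have no cell in common in pairs.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the least power of $4$ that is at least $4^{d+2}C\ell$. For every integer $T\ge1$ and all $i\ne j$,
\begin{equation}\label{thin}
x\in K,\quad x_i\ge\Lambda T/2\qquad\Longrightarrow\qquad x_j<4^{-d-2}\Lambda T^{-2d}.
\end{equation}
Indeed, I gives $T\le\log^4\ell$, and we can apply II with $t=1+\lceil2d\log T\rceil$.

Let $R$ be the least integer with $2^R>\log^4\ell$, and let $\beta_r(s)$ be the coefficient of $2^r$ in the binary expansion of $s$. For $k\ne i$ put $\varepsilon_{ki}=1$ if $k\equiv i+1\pmod d$, and $\varepsilon_{ki}=-1$ otherwise. Since $d\ge3$, both signs occur for each $i$. Define
\[q_k(a)=\Lambda\Big(a_k+\sum_{i\ne k}\varepsilon_{ki}\sum_{0\le r<R}\beta_r(a_i)\,4^{-(rd+i+1)}\Big),\qquad1\le k\le d.\]
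These numbers are integers, because $R=O(\log\log\ell)$. The exponents $rd+i+1$ are distinct and at least $2$, so $|q(a)-\Lambda a|_\infty\le\Lambda/12$.

Suppose that $K+q(a)$ and $K+q(a')$ share a cell, where $b=a-a'\ne0$. Put $v=q(a)-q(a')$. As $K$ is a down-set, they also share the cell $q(a)\vee q(a')$. Hence the positive and negative parts $v_+$ and $v_-$ both lie in $K$. If $b_i\ne0$, then $v_i$ has the sign of $b_i$ and $|v_i|\ge\Lambda|b_i|/2$. So $|b_i|<2^R$, by I. By (\ref{thin}) with $T=1$, the vector $b$ has at most one positive and at most one negative coordinate.

Let $b_i\ne0$ and $b_k=0$. If $r$ is the lowest binary digit in which $a_i$ and $a_i'$ differ, then $2^r\le|b_i|$. Now $v_k/\Lambda$ is a signed sum of distinct powers of $4$, one of which is $4^{-(rd+i+1)}$. The absolute value of such a sum is at least two thirds of its largest term. Therefore
\begin{equation}\label{gap}
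|v_k|>4^{-d-2}\Lambda|b_i|^{-2d}.
\end{equation}
If $v_k$ has the sign of $b_i$, then (\ref{gap}) contradicts (\ref{thin}), applied to $v_+$ or to $v_-$ with $T=|b_i|$. It remains to find such a pair $i,k$. If $b$ has two nonzero coordinates, take any third index $k$. The two coordinates have opposite signs, so one of them has the sign of $v_k$. If $b_i$ is the only nonzero coordinate, then for $k\ne i$ the number $v_k$ is $\varepsilon_{ki}$ times a fixed nonzero number, and both signs occur.
\end{proof}

By Lemma \ref{pack}, a cube of side $n$ holds at least $\lfloor n/2\Lambda\rfloor^d\ge c'n^{d-1}$ disjoint translates of $K$, for some constant $c'>0$. Each of them can hold any shape that satisfies I and II. By Lemma \ref{geom}, at most $p(n)/n^d$ shapes fail these conditions, and each of those fits in a cube of side $n$ by itself. So $O(p(n)/n^{d-1})$ cubes of side $n$ suffice for all the shapes.

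A box of volume $V$ with all sides at least $n$ contains at least $V/(2n)^d$ disjoint cubes of side $n$. If $V$ is at least a large constant times $np(n)$, it therefore holds all the shapes. If $V=np(n)$, it holds at least $\min(2^{-d}c',1/2)\,p(n)$ of them. This completes the proof of Theorem \ref{t1}.

\end{document}
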